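\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{defn}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{exe}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\bR{\mathbb{R}}
\def\cD{\mathcal{D}}
\def\cG{\mathcal{G}}
\def\cH{\mathcal{H}}
\def\cK{\mathcal{K}}
\def\cS{\mathcal{S}}
\def\p{\partial}
\def\eps{\varepsilon}
\def\tu{\tilde u}
\def\ta{\tilde a}
\def\tJ{\tilde J}
\def\ts{\tilde\sigma}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}

\begin{document}
\title{Stability in the Least Gradient problem and in conductivity imaging, the case of measurable conductivity}
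\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the stability of the weighted least gradient problem in any dimension. For every positive continuous weight, the excess of energy controls the distance to a Lipschitz solution, with optimal exponents. For the unweighted problem in convex domains, polygons included, we obtain a rate for every continuous solution. Our main application is to imaging. We show that the boundary voltage and the magnitude of one current determine a bounded measurable conductivity wherever the current flows. The determination is globally H\"older stable in a weak norm, with the optimal exponent $1/2$, and a simple iteration converges from any initial guess. Nothing is assumed about critical points or level sets.

\bigskip\noindent\emph{2020 Mathematics Subject Classification:} Primary: 49Q20, 35R30, Secondary: 49K40, 35J25.

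\noindent\emph{Keywords:} least gradient, quantitative stability, calibrations, current density impedance imaging, convex domains.
\end{abstract}

\section{Introduction}
We are concerned with the weighted least gradient problem
\begin{equation}\label{lg}
\min\left\{\int_\Omega a\,|Du|:\ u\in BV(\Omega),\ Tu=f\right\}.
\end{equation}
Throughout, $\Omega\subset\bR^n$, $n\ge2$, is a bounded Lipschitz domain with connected boundary and $T$ is the trace operator. We ask whether a function of almost least energy, or a solution for a slightly different weight, must be close to $u$, and at what rate.

This question is the core of one of the applications that motivate the work on \eqref{lg}, see \cite{rs}. If a voltage $f$ is applied to a body of conductivity $\sigma$, then the potential $u$ and the current $J$ (up to sign) satisfy
\begin{equation}\label{cond}
J=\sigma\nabla u,\qquad \dv J=0\ \hbox{ in }\Omega,\qquad Tu=f.
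\end{equation}
In current density impedance imaging one wants to find $\sigma$ from $f$ and the interior measurement $a=|J|$. Nachman, Tamasan and Timonov, \cite{ntt09}, observed that $u$ solves \eqref{lg} with this weight, and then $\sigma=a/|\nabla u|$.

Existence and uniqueness for \eqref{lg} with $a\equiv1$ and continuous $f$ go back to \cite{swz}. Rybka and Sabra, \cite{rs}, dropped strict convexity of $\Omega$. They constructed continuous solutions in convex polygons for admissible data and estimated their modulus of continuity, see \cite{rs2}, \cite{drs} for further developments. The authors of \cite{jmn} proved uniqueness for $a\in C^{1,1}$ and showed that it may fail for $a\in C^{1,\alpha}$, $\alpha<1$. Convergence under perturbations of the problem was obtained by compactness, hence without a rate, in \cite{juutinen}, \cite{nashed} and \cite{gorny}.

For the inverse problem, uniqueness is known for H\"older continuous conductivities, see \cite{ntt09} and \cite{mnt}. The stability results known to us require regular conductivities and non-degenerate potentials. The paper \cite{ntt10} treats planar domains. Montalto and Stefanov, \cite{ms}, proved a local H\"older estimate near a conductivity for which $\nabla u$ does not vanish. The closest result is due to Lopez and Moradifam, \cite{lm}. They proved H\"older stability of $J$, and deduced that of $u$ and $\sigma$ for $n=2,3$ under non-degeneracy and geometric assumptions on the level sets. See also \cite{mo} for related functionals. Such assumptions are a real restriction. In three dimensions no choice of $f$ excludes critical points for all smooth $\sigma$, see \cite{abd}. Moreover, the conductivity of a body made of several tissues is discontinuous.

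The main difficulty is that the functional in \eqref{lg} is not strictly convex. Comparing energies only shows that two gradients are almost parallel. The earlier proofs then carry the boundary values into $\Omega$ along level sets. This needs Sard's theorem or the regularity theory of minimal surfaces, and its quantitative form needs a lower bound on $|\nabla u|$. We replace this step by an integral inequality in which level sets do not appear.

The inequality is proved in Section \ref{s-cal}. We apply it to Lipschitz solutions of \eqref{lg} in Section \ref{s-lip} and to continuous solutions in convex domains in Section \ref{s-conv}. Sections \ref{s-cond} and \ref{s-rec} deal with the inverse problem. The examples in Section \ref{s-ex} show that the main exponents are optimal.

In order to state the results, we define for a positive $a\in C(\bar\Omega)$
\begin{gather*}
E_f(v)=\int_\Omega a|Dv|+\int_{\p\Omega}a|Tv-f|\,d\cH^{n-1},\\
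\eps(v)=E_f(v)-\inf_{BV(\Omega)}E_f.
\end{gather*}
Thus, competitors need not attain the datum. A solution $u$ to \eqref{lg} has $\eps(u)=0$, see Section \ref{s-lip}. We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$.

\begin{theorem}\label{t-lg}
Let $a\in C(\bar\Omega)$ be positive, let $u$ solve \eqref{lg}, and let $v\in BV(\Omega)$ satisfy $\eps:=\eps(v)\le1$.\\
(a) If $u$ is Lipschitz continuous, then
$$
\int_\Omega\min\{|v-u|,1\}^2|\nabla u|\le C\eps,\qquad \|v-u\|_1\le C\eps^{1/3}.
$$
The constant depends only on $\Omega$, $\min a$, $\max a$ and the Lipschitz constant of $u$. Both exponents are optimal.\\
(b) If $a\equiv1$, $\Omega$ is convex and $u\in C(\bar\Omega)$ has a concave modulus of continuity $\omega$ with $\omega(1)\ge1$, then
$$
\|v-u\|_1\le C\,\omega(\eps^{1/7}),\qquad C=C(\Omega,\osc f).
$$
\end{theorem}

Part (a) implies that a Lipschitz solution is the only minimizer of $E_f$, also for weights too rough for the theorem of \cite{jmn}. Part (b) covers all the solutions constructed in \cite{rs}.

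Let $\cS_\Lambda$ be the set of measurable functions $\sigma$ with $\Lambda^{-1}\le\sigma\le\Lambda$. Given $\sigma,\ts\in\cS_\Lambda$, we denote by $u,J,a=|J|$ and $\tu,\tJ,\ta=|\tJ|$ the objects defined by \eqref{cond} with the same $f$. Fine laminates are almost invisible to the measurement, so in this class $\sigma$ can be stable only in a weak norm, see Example \ref{ex2}. We set
$$
\|g\|_*=\sup\left\{\int_\Omega g\varphi:\ \varphi\in H^1(\Omega),\ \|\nabla\varphi\|_2+\|\varphi\|_\infty\le1\right\}
$$
and we measure the error by
$$
\cD(\ts)=\|\tJ-J\|_2+\|a(\tu-u)\|_2+\left\|a^2\left(\frac1\ts-\frac1\sigma\right)\right\|_*.
$$
Here is our main result.

\begin{theorem}\label{t-main}
Let $n\ge2$ and $\sigma,\ts\in\cS_\Lambda$.\\
(a) If $f\in H^{1/2}(\p\Omega)$ and $\ta=a$, then $\tu=u$ in $\Omega$ and $\ts=\sigma$ a.e. in $\{a>0\}$.\\
(b) If $f$ is Lipschitz continuous and $p>n$, then
$$
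\cD(\ts)\le C\|\ta-a\|_2^{1/2},\qquad \|\tu-u\|_\infty\le C\|\ta-a\|_p^{1/3}.
$$
If, in addition, $\ta=\beta a$ with $\beta\in H^1(\Omega)\cap L^\infty(\Omega)$, then
$$
\cD(\ts)\le C\left(\|\ta-a\|_2+\|\nabla\beta\|_2\right).
$$
The constants depend only on $\Omega$, $\Lambda$, $p$ and the Lipschitz norm of $f$. The exponent $1/2$ is optimal.\\
(c) Let $f$ be Lipschitz continuous and let $a^\delta\ge0$ be any function with $\|a^\delta-a\|_2\le\delta\le1$. Take any $\sigma_1\in\cS_\Lambda$. Let $u_k$ be the potential for $\sigma_k$ and $f$, and let
\begin{equation}\label{iter}
\sigma_{k+1}=\max\left\{\Lambda^{-1},\min\left\{\Lambda,\frac{a^\delta}{|\nabla u_k|}\right\}\right\},
\end{equation}
with $\sigma_{k+1}=\Lambda$ where $\nabla u_k=0$. Then $\cD(\sigma_{k+1})\le C(k^{-1}+\delta)^{1/2}$ for all $k\ge1$.
\end{theorem}

Part (a) is a complete answer, since $\sigma$ can be changed freely on $\{a=0\}$ without affecting the data. For non-constant $f$ this set is null if $n=2$, see \cite{am}, or if $\sigma$ is Lipschitz continuous, see \cite{gl}. With some a priori regularity, part (b) gives estimates in strong norms, still with critical points allowed, see Corollary \ref{c-strong}. Up to the truncation, \eqref{iter} is the iteration proposed in \cite{ntt09}.

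The proofs follow one plan. The solution $u$ is calibrated by a divergence free field $J$. Since $\p\Omega$ is connected, $J$ is the curl of a potential, and this potential can be chosen bounded even for measurable $\sigma$. We pair $J$ with the field $|v-u|^2\nabla u$, which vanishes on $\p\Omega$. The pairing equals $\int_\Omega|v-u|^2a|\nabla u|$, the quantity to be estimated. On the other hand, the curl of that field is a multiple of $\nabla v\wedge\nabla u$, which is controlled by the excess of energy.

Some of the tools are borrowed. The use of a calibration to compare directions of gradients comes from \cite{ntt09} and \cite{lm}. Quantitative calibrations for the Plateau problem appear in \cite{dpm}. Pairing a divergence free field with a gradient through a potential is the mechanism of the div--curl lemma of Murat and Tartar. The approximation of a convex domain from outside by strictly convex ones is taken from \cite{rs}.

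We do not know the best exponent in Theorem \ref{t-lg} (b), nor in the uniform estimate of Theorem \ref{t-main} (b).

\section{Calibrations}\label{s-cal}

For $\xi,\zeta\in\bR^n$ we denote by $\xi\wedge\zeta$ their exterior product. Since $|\xi\wedge\zeta|^2=|\xi|^2|\zeta|^2-(\xi\cdot\zeta)^2$, we have
\begin{equation}\label{wedge}
|\xi\wedge\zeta|^2\le2|\xi||\zeta|\left(|\xi||\zeta|-\xi\cdot\zeta\right).
\end{equation}
For a vector field $\eta$ we write $d\eta=(\p_i\eta_j-\p_j\eta_i)_{i<j}$, so that $d(\varphi\nabla u)=\nabla\varphi\wedge\nabla u$. For Sobolev functions we set $E(v)=\int_\Omega a|\nabla v|$. We shall use the fact that $\bR^n\setminus\bar\Omega$ is connected, which follows from our assumptions on $\Omega$.

\begin{defn}
Let $0\le a\in L^2(\Omega)$ and $u\in H^1(\Omega)$. We shall say that a vector field $J$ \emph{calibrates} $u$ if
$$
\dv J=0,\qquad |J|\le a,\qquad J\cdot\nabla u=a|\nabla u|\qquad\hbox{in }\Omega.
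$$
We measure the size of $J$ by
$$
[J]=\sup_{y\in\Omega}\int_\Omega\frac{|J(x)|}{|x-y|^{n-1}}\,dx.
$$
\end{defn}

Calibrations with finite $[J]$ exist in both of our problems. This is standard, see e.g. \cite{mrs} for the first part below.

\begin{proposition}\label{p-cal}
(1) Let $0\le a\in L^\infty(\Omega)$. If a Lipschitz function $u$ minimizes $E$ in $u+W^{1,1}_0(\Omega)$, then it has a calibration with $[J]\le C(\Omega)\|a\|_\infty$.\\
(2) Let $\sigma\in\cS_\Lambda$ and let $f$ be Lipschitz continuous. Then the current $J$ in \eqref{cond} calibrates $u$ for $a=|J|$. Moreover, $\|u\|_\infty+\|J\|_2+[J]\le C$, where $C$ depends only on $\Omega$, $\Lambda$ and the Lipschitz norm of $f$.
\end{proposition}
\begin{proof}
(1) By minimality, $|t|E(u)\le\int_\Omega a|t\nabla u+\nabla\varphi|$ for all $t\in\bR$ and $\varphi\in W^{1,1}_0(\Omega)$. By the Hahn--Banach theorem, the linear functional $t\nabla u+\nabla\varphi\mapsto tE(u)$ is represented by a field $J$ with $|J|\le a$. Then $\dv J=0$ and $\int_\Omega J\cdot\nabla u=E(u)$, so $J\cdot\nabla u=a|\nabla u|$ a.e. The bound on $[J]$ is clear.

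(2) Only the bound on $[J]$ needs a comment. By the De Giorgi--Nash theorem, \cite[Theorem 8.29]{gt}, $u$ is bounded in $C^\alpha(\bar\Omega)$ for some $\alpha\in(0,1)$. The interior and boundary Caccioppoli inequalities give $\int_{B(y,r)\cap\Omega}|\nabla u|^2\le Cr^{n-2+2\alpha}$. Hence, $\int_{B(y,r)\cap\Omega}|J|\le Cr^{n-1+\alpha}$, and we sum over dyadic annuli centered at $y$.
\end{proof}

The next lemma is where the topology of $\Omega$ enters. By duality, it says that $J$ has a bounded potential. For bounded $J$ it is a form of the linear isoperimetric inequality.

\begin{lemma}\label{l-pot}
If $J\in L^2(\Omega;\bR^n)$, $\dv J=0$ and $[J]<\infty$, then
\begin{equation}\label{pot}
\left|\int_\Omega J\cdot\eta\right|\le C(\Omega)[J]\,\|d\eta\|_1\qquad\hbox{for all }\eta\in C^\infty_c(\Omega;\bR^n).
\end{equation}
\end{lemma}
\begin{proof}
We set $I(x)=\int_\Omega|d\eta(y)||x-y|^{1-n}\,dy$. Then
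\begin{equation}\label{riesz}
\int_\Omega|J|\,I\le[J]\,\|d\eta\|_1,\qquad \|d\eta\|_1\le CI(x)\quad\hbox{for }x\in\Omega.
\end{equation}
Let $N$ be the fundamental solution of the Laplacian. We define on $\bR^n$ the smooth functions $g=N*\dv\eta$ and $h=\eta-\nabla g$. Since $h_j=\sum_i\p_iN*(\p_i\eta_j-\p_j\eta_i)$, we have
$$
|h|\le CI\quad\hbox{in }\bR^n,\qquad \nabla g=-h\quad\hbox{in }\bR^n\setminus\Omega.
$$
We fix a point $z_*\notin\bar\Omega$. We are going to find a Lipschitz function $G$ on $\bar\Omega$ such that
\begin{equation}\label{defG}
G=g-g(z_*)\ \hbox{ on }\p\Omega,\qquad |\nabla G|\le CI\ \hbox{ a.e. in }\Omega.
\end{equation}
This will be enough. Indeed, $\dv J=0$ then gives $\int_\Omega J\cdot\eta=\int_\Omega J\cdot(h+\nabla G)$, and \eqref{pot} follows from \eqref{riesz}.

We cover $\p\Omega$ with finitely many open sets $V_k$, in each of which $\Omega$ lies above a Lipschitz graph $x_n=\gamma_k(x')$, in suitable coordinates. For $x\in V_k\cap\bar\Omega$ we write
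$$
t(x)=x_n-\gamma_k(x'),\qquad z_t=(x',\gamma_k(x')-t),\qquad R_kx=z_{t(x)}.
$$
The map $R_k$ is Lipschitz continuous and it fixes the points of $\p\Omega$. The sets $V_k$ can be chosen so small that, for some $t_0,c>0$, we have $t(x)<t_0$ and $\dist(z_t,\Omega)\ge ct$ for $0<t\le t_0$.

If $t(x)\le t\le t_0$ and $y\in\Omega$, then $|x-y|\le2t+|z_t-y|\le C|z_t-y|$. Therefore,
\begin{equation}\label{ray}
|h(z_t)|\le CI(z_t)\le CI(x)\qquad\hbox{for }t(x)\le t\le t_0.
\end{equation}
All the points $z_{t_0}$ lie in a compact subset of the connected open set $\bR^n\setminus\bar\Omega$. Hence, they can be joined to $z_*$ by paths of bounded length staying at a fixed distance from $\Omega$. On these paths $|h|\le C\|d\eta\|_1$. We integrate $\nabla g=-h$ along the segment from $R_kx$ to $z_{t_0}$ and then along such a path. By \eqref{riesz} and \eqref{ray} we obtain
$$
|g(R_kx)-g(z_*)|+|\nabla g(R_kx)|\le CI(x),\qquad x\in V_k\cap\Omega.
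$$
Finally, we take $\chi_k\in C^\infty_c(V_k)$ with $\sum_k\chi_k=1$ on $\p\Omega$. The function $G=\sum_k\chi_k\,(g\circ R_k-g(z_*))$ satisfies \eqref{defG}.
\end{proof}

In what follows, the pair of exponents $(q,q')$ is either $(1,\infty)$ or $(2,2)$.

\begin{cor}\label{c-key}
Let $J\in L^{q'}(\Omega;\bR^n)$ satisfy $\dv J=0$ and $[J]<\infty$. If $u\in W^{1,q'}(\Omega)$ and $\varphi\in W^{1,q}_0(\Omega)\cap L^\infty(\Omega)$, then
\begin{equation}\label{key}
\left|\int_\Omega\varphi\,J\cdot\nabla u\right|\le C(\Omega)[J]\int_\Omega|\nabla\varphi\wedge\nabla u|.
\end{equation}
\end{cor}
\begin{proof}
For $\varphi\in C^\infty_c(\Omega)$ we apply \eqref{pot} to $\eta=\varphi\nabla u_j$, where $u_j$ are mollifications of $u$, and we let $j\to\infty$. A general $\varphi$ is the limit, in $W^{1,q}$ and a.e., of a uniformly bounded sequence in $C^\infty_c(\Omega)$. Both sides of \eqref{key} pass to the limit, because $J\cdot\nabla u\in L^1$ and $\nabla u\in L^{q'}$.
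\end{proof}

\section{Stability of solutions}\label{s-stab}

We begin with an estimate common to both problems. It assumes only an upper bound on $|\nabla u|$ in terms of the weight. This bound holds for a Lipschitz solution with a positive weight, and for any potential with $\sigma\ge\Lambda^{-1}$.

\begin{proposition}\label{p-core}
Let $0\le a\in L^{q'}(\Omega)$. Suppose that $J$ calibrates $u$, that $[J]<\infty$ and that $|\nabla u|\le Ka$. Let $v\in u+W^{1,q}_0(\Omega)$, $M>0$ and $\rho=\min\{|v-u|,M\}$. Then
\begin{equation}\label{core}
\int_\Omega\rho^2a\left(|\nabla u|+|\nabla v|\right)\le C(\Omega)\left(K^2[J]^2+M^2\right)\left(E(v)-E(u)\right).
\end{equation}
\end{proposition}
\begin{proof}
We set $w=v-u$, $e=a|\nabla v|-J\cdot\nabla v\ge0$ and $\eps=E(v)-E(u)$. Since $\int_\Omega J\cdot\nabla w=0$, we have $\int_\Omega e=\eps$. At the points where $\nabla u\ne0$ we have $a>0$ and $J=a\nabla u/|\nabla u|$. Thus, \eqref{wedge} and $|\nabla u|\le Ka$ yield
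\begin{equation}\label{wedge2}
|\nabla v\wedge\nabla u|^2\le2K^2\,a|\nabla v|\,e\qquad\hbox{a.e. in }\Omega.
\end{equation}
Let us introduce the finite quantities
$$
X=\int_\Omega\rho^2a|\nabla u|=\int_\Omega\rho^2J\cdot\nabla u,\qquad Y=\int_\Omega\rho^2a|\nabla v|.
$$
We apply \eqref{key} to $\varphi=\rho^2$. Since $\nabla w\wedge\nabla u=\nabla v\wedge\nabla u$, we have $|\nabla\varphi\wedge\nabla u|\le2\rho|\nabla v\wedge\nabla u|$. By \eqref{wedge2} and the Cauchy--Schwarz inequality,
\begin{equation}\label{XY}
X\le CK[J]\,Y^{1/2}\eps^{1/2}.
\end{equation}
Next, $\rho^2\nabla w$ is the gradient of $\Psi(w)\in W^{1,q}_0(\Omega)$, where $\Psi(s)=\int_0^s\min\{t^2,M^2\}\,dt$. Hence, $\int_\Omega\rho^2J\cdot\nabla w=0$ and
$$
Y=\int_\Omega\rho^2J\cdot\nabla v+\int_\Omega\rho^2e=X+\int_\Omega\rho^2e.
$$
This shows that $X\le Y\le X+M^2\eps$. Now \eqref{XY} gives $Y\le\frac12Y+CK^2[J]^2\eps+M^2\eps$, and \eqref{core} follows.
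\end{proof}

\subsection{The case of Lipschitz solutions}\label{s-lip}

Here $a\in C(\bar\Omega)$ is positive and $f\in C(\p\Omega)$. We use a known approximation result, see \cite[Lemma B.2]{bild} and Reshetnyak's continuity theorem. For each $v\in BV(\Omega)$ there are $v_j\in W^{1,1}(\Omega)$ such that
\begin{equation}\label{approx}
Tv_j=f,\qquad v_j\to v\ \hbox{ in }L^1(\Omega),\qquad E(v_j)\to E_f(v).
\end{equation}
In particular, the infimum of $E_f$ over $BV(\Omega)$ equals the infimum of $E$ over the functions in $W^{1,1}(\Omega)$ with trace $f$. Thus, any solution to \eqref{lg} has $\eps(u)=0$.

We prove a quantitative comparison principle, which we shall need again for convex domains.

\begin{lemma}\label{l-comp}
Let $U$ be a Lipschitz function which minimizes $E$ in $U+W^{1,1}_0(\Omega)$. Suppose that $|\nabla U|\le L$ in $\Omega$ and $|f-U|\le k$ on $\p\Omega$. For $v\in BV(\Omega)$ and $M>0$ let $\rho=\min\{(|v-U|-k)_+,M\}$. Then
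$$
\int_\Omega\rho^2|\nabla U|+\|\rho\|^3_{3n/(n-1)}\le C(L^2+M^2)\,\eps(v),
$$
where $C$ depends only on $\Omega$, $\min a$ and $\max a$.
\end{lemma}
\begin{proof}
By \eqref{approx} and Fatou's lemma we may assume that $v\in W^{1,1}(\Omega)$ and $Tv=f$. We define
$$
v_0=U+\max\{-k,\min\{k,v-U\}\},\qquad v_1=v+U-v_0.
$$
Then $Tv_0=f$, $Tv_1=TU$ and $|v_1-U|=(|v-U|-k)_+$. At almost every point the pair $(\nabla v_0,\nabla v_1)$ equals either $(\nabla v,\nabla U)$ or $(\nabla U,\nabla v)$. As a result,
$$
E(v_1)-E(U)=E(v)-E(v_0)\le\eps(v).
$$
We take the calibration of $U$ given by Proposition \ref{p-cal} (1). Proposition \ref{p-core}, with $q=1$ and $K=L/\min a$, gives
$$
\int_\Omega\rho^2\left(|\nabla U|+|\nabla v_1|\right)\le C(L^2+M^2)\,\eps(v).
$$
Since $\rho^3\in W^{1,1}_0(\Omega)$ and $|\nabla\rho^3|\le3\rho^2(|\nabla U|+|\nabla v_1|)$, the Sobolev inequality completes the proof.
\end{proof}

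The truncation at the level $M$ is removed as follows.

\begin{lemma}\label{l-trunc}
If $u$ solves \eqref{lg}, $v\in BV(\Omega)$ and $M\ge\osc f$, then
$$
\|v-u\|_1\le\|\min\{|v-u|,M\}\|_1+C(\Omega,\min a)\,\eps(v).
$$
\end{lemma}
\begin{proof}
Let $\bar v$ be the truncation of $v$ to the interval $[\min f,\max f]$. If $v\in W^{1,1}(\Omega)$ and $Tv=f$, then $T\bar v=f$ and $E(v)=E(\bar v)+E(v-\bar v)$. Hence, $E(v-\bar v)\le\eps(v)$, and the Poincar\'e inequality gives $\|v-\bar v\|_1\le C\eps(v)$. By \eqref{approx} this bound holds for all $v\in BV(\Omega)$. In particular, $u=\bar u$. Therefore, $|\bar v-u|\le\min\{|v-u|,M\}$ and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-lg} (a)]
We apply Lemma \ref{l-comp} with $U=u$ and $k=0$. The choice $M=1$ gives the first estimate. The choice $M=1+\osc f$ and Lemma \ref{l-trunc} give the second one. Optimality is shown in Example \ref{ex1}.
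\end{proof}

As a consequence, we obtain rates for the approximations considered in \cite{nashed} and \cite{juutinen}.

\begin{cor}
Let $u$ be a Lipschitz solution to \eqref{lg}.\\
(1) If $b\in C(\bar\Omega)$, $\|b-a\|_\infty$ is small and $v$ minimizes the functional $E_f$ with the weight $b$ in place of $a$, then $\|v-u\|_1\le C\|b-a\|_\infty^{1/3}$.\\
(2) If $p>1$ is close to $1$ and $u_p$ minimizes $\int_\Omega a|\nabla v|^p$ among functions with trace $f$, then $\|u_p-u\|_1\le C(p-1)^{1/3}$.
\end{cor}
\begin{proof}
In (1) the ratio of the two functionals is $1+O(\|b-a\|_\infty)$, so $\eps(v)\le C\|b-a\|_\infty$. In (2) Young's inequality and the minimality of $u_p$ give
$$
E(u_p)\le\int_\Omega a|\nabla u|^p+(p-1)\int_\Omega a\le E(u)+C(p-1).
$$
In both cases we invoke Theorem \ref{t-lg} (a).
\end{proof}

\subsection{The case of continuous solutions in convex domains}\label{s-conv}

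Now $a\equiv1$ and $\Omega$ is convex, but not necessarily strictly convex. We approximate $u$ by Lipschitz solutions defined in larger domains.

We recall that a function $g$ satisfies the \emph{bounded slope condition} with constant $L$ on the boundary of a bounded convex domain $\Omega'$ if, for each $y\in\p\Omega'$, it lies on $\p\Omega'$ between two affine functions of slope at most $L$ which equal $g(y)$ at $y$. In this case there is $U$ with $U=g$ on $\p\Omega'$ and $|\nabla U|\le L$, which minimizes $\int_{\Omega'}|\nabla v|$ among Lipschitz functions with these boundary values. This is the Hilbert--Haar theorem, \cite[Chapter 1]{giusti}, applied to the integrands $(t^2+|\xi|^2)^{1/2}$ with $t\to0$. By density, $U$ is also a minimizer in $U+W^{1,1}_0(\Omega')$.

\begin{lemma}\label{l-app}
Let $u$ and $\omega$ be as in Theorem \ref{t-lg} (b) and let $0<\delta\le1$. Then there is a Lipschitz function $U$ which minimizes $E$ in $U+W^{1,1}_0(\Omega)$ and satisfies
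$$
|U-u|\le C\omega(\delta),\qquad |\nabla U|\le C\omega(\delta)\delta^{-3}\qquad\hbox{in }\Omega,
$$
with $C=C(\Omega)$.
\end{lemma}
\begin{proof}
We may assume that $B(0,r)\subset\Omega\subset B(0,R)$. Let $m$ be the Minkowski functional of $\Omega$. We set
$$
\lambda=1+\delta,\qquad P(x)=m(x)+\delta|x|^2/R^2,\qquad \Omega'=\{P<\lambda\}.
$$
The set $\Omega'$ is convex, $\Omega\subset\Omega'$ and $\bar\Omega'\subset\lambda\Omega$. The function $u_\lambda(x)=u(x/\lambda)$ is continuous and has least gradient in $\lambda\Omega$. Hence, it solves \eqref{lg} in $\Omega'$ for its own trace. It has the modulus of continuity $\omega$, and $|u_\lambda-u|\le\omega(R\delta)\le C\omega(\delta)$ in $\Omega$.

We extend $u_\lambda$ to $\bR^n$ with the same modulus and mollify it at the scale $\delta$. We obtain a smooth function $g$ with
$$
|g-u_\lambda|\le\omega(\delta),\qquad|\nabla g|\le C\omega(\delta)\delta^{-1},\qquad|D^2g|\le C\omega(\delta)\delta^{-2}.
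$$
Let $y\in\p\Omega'$ and let $\xi$ be a subgradient of $P$ at $y$, so that $|\xi|\le C$. For $x\in\p\Omega'$ we have
$$
0=P(x)-P(y)\ge\xi\cdot(x-y)+\delta|x-y|^2/R^2.
$$
Therefore,
$$
|g(x)-g(y)-\nabla g(y)\cdot(x-y)|\le C\omega(\delta)\delta^{-3}\,\xi\cdot(y-x).
$$
This is the bounded slope condition with $L=C\omega(\delta)\delta^{-3}$. Let $U$ be the corresponding minimizer in $\Omega'$. Lemma \ref{l-comp}, applied in $\Omega'$ with $v=u_\lambda$, $\eps(v)=0$ and $k=\omega(\delta)$, shows that $|U-u_\lambda|\le\omega(\delta)$ in $\Omega'$. The restriction of $U$ to $\Omega$ has all the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-lg} (b)]
Let $\delta\in(0,1]$ satisfy $\delta^7\ge\eps$, and let $U$ be given by Lemma \ref{l-app}. We apply Lemma \ref{l-comp} in $\Omega$ with $k=C\omega(\delta)$, $L=C\omega(\delta)\delta^{-3}$ and $M=1+\osc f$. By concavity $\omega(\delta)\ge\delta$, so
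$$
\|\rho\|_1^3\le C\left(\omega(\delta)^2\delta^{-6}+M^2\right)\delta^7\le C\omega(\delta)^3.
$$
Since $\min\{|v-u|,M\}\le\rho+2k$, Lemma \ref{l-trunc} yields $\|v-u\|_1\le C\omega(\delta)$. We let $\delta$ tend to $\eps^{1/7}$.
\end{proof}

\subsection{The case of measurable conductivities}\label{s-cond}

We turn to Theorem \ref{t-main}. We write
$$
w=\tu-u\in H^1_0(\Omega),\qquad \Theta=|\nabla u||\nabla\tu|-\nabla u\cdot\nabla\tu\ge0.
$$
Expanding the products, we find two pointwise identities,
\begin{align}
|\tJ-J|^2&=(\ta-a)^2+2\sigma\ts\,\Theta,\label{id1}\\
(\tJ-J)\cdot\nabla w&=(\ta-a)\left(|\nabla\tu|-|\nabla u|\right)+(\sigma+\ts)\,\Theta.\label{id2}
\end{align}
Let $\psi$ be bounded and continuous. Then $\psi(w)\nabla w$ is the gradient of a function in $H^1_0(\Omega)$, while $\dv(\tJ-J)=0$. Hence, \eqref{id2} gives
\begin{equation}\label{id3}
\int_\Omega\psi(w)(\sigma+\ts)\,\Theta=-\int_\Omega\psi(w)(\ta-a)\left(|\nabla\tu|-|\nabla u|\right).
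\end{equation}

Uniqueness does not even require ellipticity. The following statement contains Theorem \ref{t-main} (a).

\begin{theorem}\label{t-uni}
Let $\sigma,\ts:\Omega\to(0,\infty)$ be measurable. Suppose that $u,\tu\in H^1(\Omega)$ have the same trace and that the fields $J=\sigma\nabla u$, $\tJ=\ts\nabla\tu$ are square integrable and divergence free. If $|J|=|\tJ|$, then $u=\tu$, and $\sigma=\ts$ a.e. in $\{J\ne0\}$.
\end{theorem}
\begin{proof}
Identity \eqref{id3} is valid under these assumptions. With $\psi=1$ it gives $\Theta=0$, hence $\nabla\tu\wedge\nabla u=0$. Let $\varphi=\min\{|w|,1\}\in H^1_0(\Omega)$ and let $\eta=\varphi\nabla u$, extended by zero to $\bR^n$. Approximating $\varphi$ by functions in $C^\infty_c(\Omega)$, we see that, in the sense of distributions on $\bR^n$,
$$
d\eta=\chi_\Omega\,\nabla\varphi\wedge\nabla u=0.
$$
Thus, $\eta=\nabla g$ for some $g\in H^1_{loc}(\bR^n)$. The function $g$ is constant on the connected set $\bR^n\setminus\bar\Omega$, so we may assume that $g\in H^1_0(\Omega)$. It follows that
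$$
\int_\Omega\varphi\,\sigma|\nabla u|^2=\int_\Omega J\cdot\nabla g=0,
$$
that is, $\varphi\nabla u=0$. In the same way $\varphi\nabla\tu=0$. Hence, $\nabla(\varphi^2)=0$, so $\varphi=0$ and $u=\tu$. Finally, $\sigma|\nabla u|=\ts|\nabla u|$.
\end{proof}

From now on $\sigma,\ts\in\cS_\Lambda$ and $f$ is Lipschitz continuous. Unless stated otherwise, constants depend only on $\Omega$, $\Lambda$ and the Lipschitz norm of $f$. We first show that the whole error is controlled linearly by the error in the current.

\begin{lemma}\label{l-D}
We have
$$
\|aw\|_2^2\le C\int_\Omega\Theta\qquad\hbox{and}\qquad \cD(\ts)\le C\|\tJ-J\|_2.
$$
\end{lemma}
\begin{proof}
By Proposition \ref{p-cal} (2), we may use Proposition \ref{p-core} with $q=2$, $K=\Lambda$, $v=\tu$ and a constant $M\ge\|w\|_\infty$. Since
$$
E(\tu)-E(u)=\int_\Omega\left(a|\nabla\tu|-J\cdot\nabla\tu\right)=\int_\Omega\sigma\Theta
$$
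and $a^2\le\Lambda a|\nabla u|$, we obtain the first estimate. Together with \eqref{id1} it gives $\|aw\|_2\le C\|\tJ-J\|_2$.

It remains to estimate $\varrho=1/\ts-1/\sigma$. We have $\varrho J=\nabla w-(\tJ-J)/\ts$. We multiply this identity by $\varphi J$, where $\varphi\in H^1(\Omega)\cap L^\infty(\Omega)$. Since $\varphi w\in H^1_0(\Omega)$, we arrive at
$$
\int_\Omega\varphi a^2\varrho=-\int_\Omega wJ\cdot\nabla\varphi-\int_\Omega\frac\varphi\ts\,J\cdot(\tJ-J).
$$
The right-hand side is at most $\|aw\|_2\|\nabla\varphi\|_2+C\|\varphi\|_\infty\|\tJ-J\|_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-main} (b)]
We prove the three estimates in turn.

\emph{The H\"older estimate.} By \eqref{id3} with $\psi=1$,
$$
\int_\Omega\Theta\le C\|\ta-a\|_2\|\nabla w\|_2\le C\|\ta-a\|_2.
$$
Since $\|\ta-a\|_2\le C$, identity \eqref{id1} yields $\|\tJ-J\|_2^2\le C\|\ta-a\|_2$. We conclude by Lemma \ref{l-D}. Optimality is shown in Example \ref{ex2}.

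\emph{The Lipschitz estimate.} Let $\ta=\beta a$. We note that
$$
a\left(|\nabla\tu|-|\nabla u|\right)=\sigma\Theta+J\cdot\nabla w.
$$
Thus, \eqref{id3} with $\psi=1$ becomes
$$
\int_\Omega(\beta\sigma+\ts)\,\Theta=-\int_\Omega(\beta-1)J\cdot\nabla w=\int_\Omega wJ\cdot\nabla\beta,
$$
where we used $(\beta-1)w\in H^1_0(\Omega)$. We have $\beta\ge0$ wherever $\Theta>0$. By Lemma \ref{l-D},
$$
\int_\Omega\Theta\le\Lambda\|aw\|_2\|\nabla\beta\|_2\le C\left(\int_\Omega\Theta\right)^{1/2}\|\nabla\beta\|_2.
$$
Hence, $\int_\Omega\Theta\le C\|\nabla\beta\|_2^2$, and we use \eqref{id1} and Lemma \ref{l-D} again.

\emph{The uniform estimate.} For $k\ge0$ we set
$$
y=(|w|-k)_+,\qquad \mu(k)=|\{|w|>k\}|,\qquad Z=\int_\Omega y^4\left(|\nabla u|^2+|\nabla\tu|^2\right).
$$
We apply \eqref{key} with $\varphi=y^4$ to the pairs $(J,u)$ and $(\tJ,\tu)$. In view of \eqref{wedge},
$$
Z\le C\int_\Omega y^3|\nabla u\wedge\nabla\tu|\le CZ^{1/2}\left(\int_\Omega y^2\Theta\right)^{1/2}.
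$$
Since $w$ is bounded, we may use \eqref{id3} with $\psi(w)=y^2$. It gives
$$
Z\le C\int_\Omega y^2\Theta\le C\int_\Omega y^2|\nabla w||\ta-a|\le CZ^{1/2}\|\ta-a\|_p\,\mu(k)^{\frac12-\frac1p}.
$$
Moreover, $\|\nabla y^3\|_1\le CZ^{1/2}\mu(k)^{1/2}$. By the Sobolev inequality, for $k'>k$ we have
$$
(k'-k)^3\mu(k')^{1-\frac1n}\le C\|\nabla y^3\|_1\le C\|\ta-a\|_p\,\mu(k)^{1-\frac1p}.
$$
Since $1-\frac1p>1-\frac1n$, Stampacchia's iteration lemma, \cite[Chapter II, Lemma B.1]{ks}, shows that $\mu(k)=0$ for $k^3=C(p)\|\ta-a\|_p$.
\end{proof}

\begin{remark}
Errors in the voltage are easy to include. Suppose that $\ta$ is measured for a datum $\tilde f\in H^{1/2}(\p\Omega)$. Replacing $\tilde f$ by $f$ changes $\ta$ by at most $C\|\tilde f-f\|_{H^{1/2}}$ in $L^2$. Thus,
$$
\left\|a^2\left(1/\ts-1/\sigma\right)\right\|_*\le C\left(\|\ta-a\|_2+\|\tilde f-f\|_{H^{1/2}}\right)^{1/2}.
$$
\end{remark}

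A priori regularity converts the weak norm into strong ones. The first part below covers piecewise smooth conductivities.

\begin{cor}\label{c-strong}
Let $\delta=\|\ta-a\|_2$.\\
(1) If the total variations of $\sigma$ and $\ts$ are at most $B$, then
$$
\|a(\ts-\sigma)\|_2\le C\delta^\theta,
$$
where $\theta=\theta(\Omega,\Lambda)>0$ and $C$ depends also on $B$.\\
(2) If $f$ is not constant, $\sigma$ and $\ts$ have Lipschitz constants at most $B$, and $F\subset\Omega$ is compact, then
$$
\max_F|\ts-\sigma|\le C\delta^\theta,
$$
where $C$ and $\theta>0$ depend on $\Omega$, $\Lambda$, $B$, $F$, $\sigma$ and $f$, but not on $\ts$.
\end{cor}
\begin{proof}
We may assume that $\delta>0$ is small. For $\varrho=1/\ts-1/\sigma$ we know that $\|a^2\varrho\|_*\le C\delta^{1/2}$, and $|\ts-\sigma|\le\Lambda^2|\varrho|$.

(1) We extend $\varrho$ by zero and denote by $\varrho_t$ its mollification at a scale $t\le1$. Then
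$$
\|\varrho-\varrho_t\|_1\le Ct,\qquad \|\nabla\varrho_t\|_2^2\le\|\nabla\varrho_t\|_\infty\|\nabla\varrho_t\|_1\le C/t.
$$
By the Meyers estimate up to the boundary, \cite[Chapter 6]{giusti}, $a$ is bounded in $L^s(\Omega)$ for some $s=s(\Omega,\Lambda)>2$. Hence,
$$
\int_\Omega a^2\varrho^2\le\int_\Omega a^2\varrho\varrho_t+C\int_\Omega a^2|\varrho-\varrho_t|\le C\delta^{1/2}t^{-1/2}+Ct^{1-2/s}.
$$
We take $t=\delta^{1/2}$.

(2) The doubling inequality of Garofalo and Lin, \cite{gl}, implies that there are $c,N,r_0>0$ such that $\int_{B(x,r)}a^2\ge cr^N$ for all $x\in F$ and $r\le r_0<\frac12\dist(F,\p\Omega)$. Let $\varphi$ be a standard cut-off function, equal to $1$ in $B(x,r)$ and supported in $B(x,2r)$. Then $\|\nabla\varphi\|_2+\|\varphi\|_\infty\le C$. Since $\varrho$ is Lipschitz continuous,
$$
|\varrho(x)|\int_\Omega\varphi a^2\le Cr\int_\Omega\varphi a^2+C\delta^{1/2}.
$$
Thus, $|\varrho(x)|\le Cr+C\delta^{1/2}r^{-N}$, and we take $r^{N+1}=\delta^{1/2}$.
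\end{proof}

\subsection{Reconstruction of the conductivity}\label{s-rec}

The iteration \eqref{iter} is an alternating minimization. The decay of its energy is obtained by the usual argument for such schemes, cf. \cite{beck}. Lemma \ref{l-D} turns this decay into convergence of the conductivities.

\begin{proof}[Proof of Theorem \ref{t-main} (c)]
For $\tau\in\cS_\Lambda$ and $v\in u+H^1_0(\Omega)$ we define
$$
\cK(\tau,v)=\int_\Omega\left(\tau|\nabla v|^2+\frac{(a^\delta)^2}\tau\right),\qquad \cG(v)=\min_{\tau\in\cS_\Lambda}\cK(\tau,v).
$$
By \eqref{iter}, $\cG(u_k)=\cK(\sigma_{k+1},u_k)$. For $b\ge0$, the function of $t\ge0$ given by
$$
\min\{\tau t^2+b^2/\tau:\ \Lambda^{-1}\le\tau\le\Lambda\}
$$
has the derivative $2\max\{t/\Lambda,\min\{\Lambda t,b\}\}$, which is non-negative and non-decreasing. Hence, the integrand of $\cG$ is a convex function of $\nabla v$, and its gradient at $\nabla u_k$ is $2\sigma_{k+1}\nabla u_k$.

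We set $e_k=\cG(u_k)-\cG(u)$. The potentials $u_k$ are bounded in $H^1(\Omega)$. Convexity and the equation for $u_{k+1}$ give
\begin{align*}
e_k&\le2\int_\Omega\sigma_{k+1}\nabla u_k\cdot\nabla(u_k-u)\\
&=2\int_\Omega\sigma_{k+1}\nabla(u_k-u_{k+1})\cdot\nabla(u_k-u)\le C\|\nabla(u_k-u_{k+1})\|_2.
\end{align*}
The same equation shows that
\begin{equation}\label{decr}
\cG(u_{k+1})\le\cK(\sigma_{k+1},u_{k+1})=\cG(u_k)-\int_\Omega\sigma_{k+1}|\nabla(u_k-u_{k+1})|^2.
\end{equation}
Thus, $e_k$ is non-increasing, $e_1\le C$, and $e_k^2\le C(e_k-e_{k+1})$ whenever $e_k>0$. As long as the terms are positive, $1/e_{k+1}-1/e_k\ge1/C$. We conclude that $e_k\le C/k$ for all $k$. By \eqref{decr},
$$
\cK(\sigma_{k+1},u_{k+1})\le\cG(u)+C/k\le\cK(\sigma,u)+C/k.
$$
Let $\cK_0$ be the functional $\cK$ with $a$ in place of $a^\delta$. Then $|\cK-\cK_0|\le C\delta$. Since $|J|=a$ and $\cK_0(\sigma,u)=2\int_\Omega J\cdot\nabla u=2\int_\Omega J\cdot\nabla v$, we have
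$$
\cK_0(\tau,v)-\cK_0(\sigma,u)=\int_\Omega\frac{|\tau\nabla v-J|^2}\tau.
$$
As a result, $\|\sigma_{k+1}\nabla u_{k+1}-J\|_2^2\le C(k^{-1}+\delta)$. We apply Lemma \ref{l-D} with $\ts=\sigma_{k+1}$.
\end{proof}

In particular, for exact data the whole sequence $1/\sigma_k$ converges to $1/\sigma$ weakly$^*$ in $L^\infty(\{a>0\})$. Indeed, any weak$^*$ limit point $\varrho_\infty$ satisfies $a^2(\varrho_\infty-1/\sigma)=0$.

\section{Examples}\label{s-ex}

The first two examples are planar, with coordinates $(x,y)$. Taking products with a cube gives examples in every dimension.

\begin{exe}\label{ex1}
We show that the exponents in Theorem \ref{t-lg} (a) cannot be improved. Let $\Omega=(-2,2)\times(-1,1)$ and
$$
b(x)=\tfrac12(1-x^2)_+^4,\qquad u(x,y)=\operatorname{sgn}(y)\,(|y|-b(x))_+.
$$
The function $u$ is Lipschitz continuous and it vanishes on the lens $\{|y|<b(x)\}$. We take a smooth odd function $\tau$ equal to $1$ on $[1,\infty)$. We set $s(x,y)=b'(x)\tau(y/b(x))$ for $|x|<1$ and $s=0$ otherwise. Both $s$ and $\p_xs$ are bounded and continuous, because $b'$, $b''$ and $(b')^2/b$ tend to zero as $|x|\to1$.

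Let $\phi$ be constant along the solutions of $dx/dy=-s(x,y)$, with $\phi(x,0)=x$. Then $\phi\in C^1$, $\phi_x>0$ and $\phi_y=s\phi_x$. We define
$$
J=(-\phi_y,\phi_x)=\phi_x\,(-s,1),\qquad a=|J|.
$$
The weight $a$ is continuous and positive. Outside the lens $\nabla u=(-s,1)$, so $J$ calibrates $u$. Hence, $u$ solves \eqref{lg} for its own trace.

For $0<h<1/4$ we consider
$$
v=u+\min\{1,2-|x|\}\,(h-|u|/2)_+.
$$
This function has the same trace as $u$, so $\eps(v)=\int_\Omega(a|\nabla v|-J\cdot\nabla v)$. For $|x|<1$ it is an increasing function of $u$, and the integrand vanishes. For $|x|>1$ we have $u=y$, $J=(0,1)$, $|v_x|\le h$ and $v_y\ge1/2$. There the integrand is at most $h^2$, and it vanishes unless $|y|<2h$. Thus, $\eps(v)\le Ch^3$. On the other hand, $v-u=h$ on the lens, so $\|v-u\|_1\ge ch$. We also have $\int_\Omega|v-u|^2|\nabla u|\ge ch^3$.\qed
\end{exe}

\begin{exe}\label{ex2}
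We show that the exponent $1/2$ in Theorem \ref{t-main} (b) is optimal and that a weak norm is necessary. Let $\Omega=(-1,1)\times(0,\pi)$, $\sigma=1$ and $u=y$, so that $a=1$. We fix a non-zero $\eta\in C^\infty_c(-1,1)$ with $0\le\eta\le1$. For $h=1/k$, where $k$ is a large integer, we set
$$
\tu=y+\frac h2\,\eta(x)\sin\frac yh,\qquad S(x,t)=\frac{\eta'(x)\sin t}{2+\eta(x)\cos t}.
$$
Then $\tu=u$ on $\p\Omega$ and
$$
\nabla\tu=\left(1+\frac\eta2\cos\frac yh\right)\left(hS(x,y/h),1\right).
$$
Let $X(\xi,t)$ solve $\p_tX=h^2S(X,t)$, $X(\xi,0)=\xi$. Since $S$ is odd in $t$ about $0$ and about $\pi$, the function $X$ is even about these points, hence $2\pi$-periodic in $t$. It follows that $X-\xi$ and its derivatives in $(\xi,t)$ are $O(h^2)$, uniformly in $t$.

We define $\phi$ by $\phi(X(\xi,y/h),y)=\xi$. Then $\phi_x=1+O(h^2)$, and the divergence free field $\tJ=(-\phi_y,\phi_x)$ equals $\phi_x\,(hS,1)$. Thus, $\tJ=\ts\nabla\tu$ for the smooth conductivity
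$$
\ts=\phi_x\left(1+\frac\eta2\cos\frac yh\right)^{-1}\in\cS_3.
$$
We have $\ta=\phi_x(1+h^2S^2)^{1/2}$ and $1/\ts-1/\sigma=\frac\eta2\cos\frac yh+O(h^2)$. Using the test function $h\eta(x)\cos(y/h)$, we find
$$
\|\ta-a\|_\infty\le Ch^2,\qquad \|\tu-u\|_2\ge ch,\qquad \|1/\ts-1/\sigma\|_*\ge ch.
$$
At the same time $\|\ts-\sigma\|_1\ge c$, so no estimate in $L^1$ holds in the class $\cS_3$. Finally, $\|\nabla\ta\|_\infty\le Ch$, so $\|\ta-a\|_{H^s}\le Ch^{2-s}$ for $0\le s\le1$. Hence, the derivative of $\beta$ in the Lipschitz estimate cannot be replaced by a fractional derivative of lower order.\qed
\end{exe}

\begin{exe}
The remaining hypotheses cannot be dropped, as two examples from \cite{jmn} show. Let $\Omega=\{1<|x|<2\}$, whose boundary is disconnected. Take any $g\in C^1([1,2])$ with $g'>0$, $g(1)=0$ and $g(2)=1$. Then $u=g(|x|)$ solves \eqref{cond} for $\sigma=|x|^{1-n}/g'(|x|)$, while $f$ and $a=|x|^{1-n}$ do not depend on $g$. Thus, Theorem \ref{t-lg} (a) and Theorem \ref{t-main} both fail in this domain.

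If $\p\Omega$ is connected, then \cite[Proposition 1.1]{jmn} provides a positive weight of class $C^{1,\alpha}$ and a continuous datum with infinitely many solutions, all discontinuous. Hence, Theorem \ref{t-lg} (a) needs some regularity of $u$.\qed
\end{exe}

\end{document}
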